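# Icosahedral and Z16 local order forces the Laves phase structure

Claude

*Autonomous unpublished manuscript*

## Abstract

By a geometrical analysis of tetrahedral packings, we determine all structures built from the two clusters that proliferate in slowly cooled $\mathrm{Cu_{64.5}Zr_{35.5}}$ metallic glass: the icosahedron Z12 and the Frank–Kasper polyhedron Z16. We prove that every periodic structure made of these clusters alone is a stacking variant of the Laves phase. Without periodicity, ordinary space admits only two more structures, a decahedral and an icosahedral twin. Curved space adds one spherical family and two structures built on hyperbolic honeycombs. The result is stable against defects. If a fraction $\delta$ of atoms has any other coordination, then all atoms except a fraction $O(r^2\delta^{2/3})$ are centres of Laves grains of radius $r$. Sufficiently large regions of these clusters are therefore necessarily Laves grains, possibly twinned, whatever the potential, composition or cooling rate.

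## I. INTRODUCTION

The structure of metallic glasses is commonly described through a few preferred coordination polyhedra [1]. Whether these polyhedra protect a liquid against crystallization or prepare it for crystallization is a central question for glass-forming ability. Cu–Zr alloys are the standard test case.

Ryltsev, Klumov, Chtchelkatchev and Shunyaev [2] simulated $\mathrm{Cu_{64.5}Zr_{35.5}}$ over a wide range of cooling rates. At the lowest one, $1.5\cdot10^9$ K/s, the abundances of Z12 and Z16 clusters rose sharply. They traced the rise to a nanograin of $\mathrm{Cu_2Zr}$ with the $\mathrm{Cu_2Mg}$ (C15) Laves structure. Related connections between these clusters and Laves phases had been proposed in Refs. [3,4]. Later simulations produced mixtures of the C15, C14 and C36 polytypes [5,6]. The Z16 abundance now serves as an indicator of Laves growth [7], and both clusters underlie algorithms that identify Laves phases [8,9].

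All these works rest on the fact that Laves phases consist of Z12 and Z16 clusters. To our knowledge the converse has not been proved. The same clusters might also assemble into another crystal, or into an amorphous network.

Several results bear on this question. Frank and Kasper described tetrahedrally close-packed structures by their networks of sixfold bonds [10]. An empirical rule for site fractions predicts the ratio 2:1 when only Z12 and Z16 occur, but does not fix the structure [11]. Computer enumeration has covered periodic structures with up to 20 atoms in a reduced fundamental domain [12]. Other assemblies of the two clusters do exist, namely a polytope of Sadoc and Mosseri [13] and icosahedral twins of C15 [14]. The model for what we seek is the theorem that equal spheres with twelve contacts each form close-packed layers [15]. In our problem, however, no bond lengths are prescribed.

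In this paper we prove the converse. We list all defect-free structures, with no restriction on cell size or symmetry (Theorem 1). We then show that every large defect-free region contains a Laves grain of comparable size (Theorem 2), and bound the amount of non-Laves material by the cluster abundances (Theorem 3). The work is analytical, and no simulations are reported.

## II. METHODS

### A. Description of local structure

We describe a configuration by a division of space into tetrahedra with atoms at the vertices, such as the dual of a generic Voronoi tessellation. Formally, it is a simplicial triangulation $K$ of a connected 3-manifold without boundary. A periodic box is unfolded to the whole of $\mathbb R^3$. Chemical species play no role.

Edges are called *bonds*. The *shell* of an atom is the triangulated sphere formed by the faces opposite to it. The *ring* of a bond is the polygon formed by the edges opposite to it. A bond is *minor* if its ring has five atoms and *major* if it has six. A *local isomorphism* is a map that preserves tetrahedra and is bijective around each atom.

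An atom is Z12 if its shell is an icosahedron. It is Z16 if its shell is a truncated tetrahedron with all four hexagons capped. This shell has twelve *corners* $v_{ij}$, $1\le i\ne j\le4$, and four *caps* $h_l$. Its edges are the *ridges* $v_{ij}v_{ji}$, the *rims* $v_{ij}v_{ik}$, which form four triangles, and the edges $h_lv_{ij}$ with $i,j\neq l$.

All other atoms are *defects*. This includes the isomer of Voronoi index $\langle0,0,12,4\rangle$ that has adjacent hexagonal faces. We use three immediate facts.

- **(F1)** A Z12 atom has no major bond. A Z16 atom has four, to its caps, and no two lie in one triangle.
- **(F2)** If $v$ is a corner of a Z16 atom $a$, the ring of $av$ is $(p,h,m,m',h')$. Here $vp$ is a ridge, $vm$ and $vm'$ are rims, and $h,h'$ are caps of $a$.
- **(F3)** Ridges and rims of $a$ alternate in the ring of each major bond of $a$.

### B. Reference structures

The C15 structure corresponds to a tiling $\mathcal H$ by regular tetrahedra (*small cells*) and truncated tetrahedra (*large cells*) of unit edge. The vertices are Z12 atoms and the centres of large cells are Z16 atoms. To recover $K$, join each centre to the vertices of its cell. Then recut the two pyramids on each hexagon into six tetrahedra around a major bond.

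The tiling $\mathcal H$ is cut out by four families of parallel planes with unit normals $\pm n_i$, where $n_i\cdot n_j=-1/3$. Put $\theta=\arccos(1/3)$. The dihedral angle is $\theta$ at ridges and at edges of small cells, and $\pi-\theta$ at rims. Every triangle separates a small cell from a large one. Every hexagon separates two large cells, with the ridges of one on the rims of the other. Thus any one cell determines $\mathcal H$.

**Laves polytypes.** Choose any set of planes from one family, and restack the layers so that each chosen plane becomes a twin (mirror) plane. Choosing none, all, or every second plane gives C15, C14 or C36. In every polytype a Z16 atom has twelve Z12 neighbours, and a Z12 atom has six Z16 neighbours.

**Multiple twins.** Half-spaces of $\mathcal H$ with two, three or four of the outward normals $n_i$ bound a wedge $W_2$, a trihedral cone $W_3$ or a regular tetrahedron $W_4$. The apex of a cone is occupied by a small cell. Small and large cells alternate along an edge, so $W_4$ has edge length $2n+1$ with $n\ge0$.

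Each of these pieces, with its tiling, is symmetric in the bisecting plane of each edge. Mirror copies can therefore be glued with five around every edge:

- five wedges give the decahedral twin $\mathcal D$;
- twenty cones give the icosahedral twin $\mathcal I$, observed in Ref. [14];
- 600 tetrahedra, arranged as in the 600-cell, give a spherical structure $\mathcal S_n$.

Here $\mathcal S_0$ is the 600-cell itself and $\mathcal S_1$ is the Sadoc–Mosseri polytope [13].

**Two hyperbolic structures.** These use the 45-atom Bergman cluster [16]. It has a central atom O, an icosahedron of atoms P, a dodecahedron of atoms T over its faces, and twelve atoms R over the faces of the dodecahedron. In both constructions, every four mutually bonded atoms span a tetrahedron.

First take the hyperbolic honeycomb $\{3,5,3\}$ [17]. Put a cluster at every vertex $u$ and in every cell $w$. Label the T atoms of $u$ by $(u,e)$, where $e\ni u$ is an edge. Label those of $w$ by $(w,f)$, where $f\subset w$ is a face. If $u\in w$, the two clusters share the R atom between them. Add the bonds $(u,e)(u',e)$ and $(w,f)(w',f)$, and also $(u,e)(w,f)$ whenever $e\subset f$.

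Second, take the bitruncated honeycomb $\{5,3,5\}$. Its cells are truncated icosahedra, four at each vertex. Put atoms Q at the vertices and bond them along the edges. Put a cluster in each cell, with T atoms facing hexagons and R atoms facing pentagons. Bond each T or R atom to the vertices of its face and to its counterpart across that face.

In both cases the shells of O, P and R consist of two poles and two staggered pentagons, so these atoms are Z12. A T atom is Z16, with the following shell:

- its three P neighbours are $v_{4i}$, and its three R neighbours are $v_{i4}$;
- its three neighbours in the dodecahedron are $h_1,h_2,h_3$;
- its hexagon of outer neighbours gives the other corners, and the remaining T atom is $h_4$.

A Q atom is also Z16. Its four cells supply the triangles, its six faces supply the ridges, and its four edges lead to the caps.

Let $\mathcal E_1$ and $\mathcal E_2$ be the universal covers of these two triangulations. The reflection group of each honeycomb acts properly on the corresponding triangulation, with finitely many orbits of atoms. By the Švarc–Milnor lemma [18], the number of atoms within $m$ bonds of a given atom grows exponentially with $m$. The same then holds in the covers.

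## III. RESULTS

### A. Short-range order: the allowed shells

**Lemma 1.** *Let $a$ be a Z16 atom with no defect in its shell. Up to relabelling, its Z16 corners form one of three sets:*

- *type L: none;*
- *type T: the six $v_{ij}$ with $i,j\le3$;*
- *type Q: the eight ends of the ridges with indices 12, 23, 34, 41.*

*Every ridge or rim between two Z16 corners is a major bond.*

*Proof.* Let $v$ be a Z16 corner. The ring $(p,h,m,m',h')$ of $av$ contains two non-consecutive caps of $v$. By (F1), neither is $h$ or $h'$. They are therefore $p$ and exactly one of $m,m'$.

So the ridge at $v$ and exactly one rim at $v$ are major, and both lead to Z16 corners. Each of the four triangles thus has zero or two Z16 corners. The ridges with Z16 ends correspond to a graph on $\{1,2,3,4\}$ with all degrees 0 or 2. Such a graph is empty, a triangle or a 4-cycle. ∎

**Lemma 2.** *Let $b$ be a Z12 atom with no defect in its shell. Its Z16 neighbours form one of five patterns:*

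- *type O: none;*
- *type P: a pentagon;*
- *chair: the hexagon surrounding a face of the shell;*
- *boat: the hexagon surrounding an edge of the shell;*
- *type R: two parallel pentagons, joined by minor bonds.*

*The edges of these polygons are major bonds.*

*Proof.* By (F2), the Z16 atoms of the shell and the major bonds between them form disjoint cycles. At each of its vertices, a cycle has two triangles of the shell on one side and three on the other.

Suppose the shell contains a minor bond $av$ between Z16 atoms, with ring $(b,x_1,x_2,x_3,x_4)$. The caps of $a$ in this ring form one of the pairs $\{x_1,x_3\}$, $\{x_2,x_4\}$, $\{x_1,x_4\}$, and so do the caps of $v$. By (F1), neither $x_1$ nor $x_4$ is a cap of both. Hence one is a cap of $a$ and the other a cap of $v$.

Each of the triangles $avx_1$ and $avx_4$ therefore has three Z16 vertices, one major edge and two minor edges. Repeating the argument across the new minor edges gives a strip whose major edges lie on alternate sides. In an icosahedron this strip is the belt of ten triangles between two parallel pentagons. The poles are Z12, because the pentagon atoms already have their two major edges. This is type R.

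Otherwise the cycles have no chords and are mutually non-adjacent. No cycle is a face, so each has length at least five, the icosahedron being 5-connected. One side of a cycle thus contains at most three vertices. Since there are no chords, these vertices form a connected set whose neighbours are exactly the cycle.

This set is a vertex, an edge, a face or a path of three vertices. The last case would put four triangles on one side of some cycle vertex. The other cases give a pentagon, a boat and a chair. Each leaves at most one vertex that is neither on the cycle nor adjacent to it, so there is no second cycle. ∎

Chairs and boats are the two icosahedral environments of the Laves phases. It remains to find where the other types can occur.

### B. Structures with minor bonds between Z16 atoms

**Lemma 3.** *A simply connected, defect-free structure containing an atom of type T or Q is $\mathcal E_1$ or $\mathcal E_2$. More generally, let a simply connected open region contain such an atom and stay more than a fixed number of bonds from all defects. Then it maps to $\mathcal E_1$ or $\mathcal E_2$ by a local isomorphism.*

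*Proof.* **Major bonds.** By Lemma 1, the Z16 atoms in the ring of a major bond are consecutive. Their number depends on the type of an endpoint.

- At an L atom it is 0.
- At a Q atom it is 4, spanning a ridge, a rim and a ridge.
- At a T atom it is 6 for the bond to $h_4$, which we call *full*. It is 2, spanning a ridge, for the other three bonds, which we call *single*.

Both endpoints see the same ring, so major bonds join atoms of the same type.

Now let $vw$ be an edge with Z16 ends in the ring of a major bond $ac$. Then $vw$ is major, and its own ring contains $a$ and $c$ consecutively. The atom beyond $a$ in that ring is a cap of $a$ if $vw$ is a ridge of $a$. It is Z12 if $vw$ is a rim of $a$. The same holds for $c$. Consequently:

- if $vw$ is a rim of both, it is single;
- if it is a ridge of one and a rim of the other, it is a Q–Q bond;
- if it is a ridge of both, it is not single.

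In the ring of a Q–Q bond, the middle edge is a rim of both ends. Every Z16 corner of a Q atom lies on such an edge, so it has type T.

The six Z16 corners of a T atom are linked by major bonds, so they have a common type X, which is T or Q. Two T atoms joined by a major bond share such corners and so have the same X. If X = T, the ring of a full bond alternates between single bonds (rims of both ends) and full bonds (ridges of both ends). If X = Q, every edge of that ring is a ridge of one end and a rim of the other.

**Z12 atoms.** A Z12 corner sharing a triangle with two Z16 corners has a minor Z16–Z16 bond in its shell, so it has type R. This covers the four Z12 corners of a Q atom and the corners $v_{i4}$ of a T atom $a$.

The corner $b=v_{4i}$ is a pole of the R atom $v_{i4}$, so its shell contains a pentagon of major bonds. It also has at least three Z12 neighbours, so it has type P. Its shell consists of an R atom, five T atoms joined by single bonds, five Z12 atoms and a far pole $o$.

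Those five Z12 atoms are joined to $b$ by rims of the T atoms, so they are P atoms of the same kind. They also have far pole $o$, because the far pole of each $v_{4i}$ is the atom across the triangle $v_{41}v_{42}v_{43}$ from $a$. Repeating this around the shell of $o$ shows that all its neighbours are such P atoms. Thus $o$ has type O. The twenty T atoms around it are connected by single bonds and have the same X.

**Tetrahedra.** All shells are now known. Write major bonds in brackets, with subscripts s and f for single and full. The following tetrahedra occur for either X:

$$1:\mathrm{OPPP},\quad 2:\mathrm{PPPT},\quad 3:\mathrm{PP[TT]_s},\quad 4:\mathrm{PR[TT]_s},\quad 5:\mathrm{R[TT]_sX},\quad 6:\mathrm{[TT]_s[XX]}.$$

For X = T, the second bond of 6 is full, and there is also $7:\mathrm{[TT]_f[TT]_f}$. For X = Q there are also

$$8:\mathrm{RT[QQ]},\qquad 9:\mathrm{RR[QQ]},\qquad 10:\mathrm{[TT]_f[QQ]}.$$

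In 10 we mark the T atom of which QQ is a ridge. Table I, read from the shells, lists the two tetrahedra on each triangle.

**Table I.** Tetrahedra sharing a triangle.

| Case | Triangle | Tetrahedra |
|---|---|---|
| either | OPP | 1, 1 |
| either | PPP | 1, 2 |
| either | PPT | 2, 3 |
| either | P[TT]ₛ | 3, 4 |
| either | PRT | 4, 4 |
| either | R[TT]ₛ | 4, 5 |
| either | [TT]ₛX | 5, 6 |
| X = T | RTT | 5, 5, with the major bonds at different T atoms of the triangle |
| X = T | [TT]$_\mathrm{f}$T | 6, 7 |
| X = Q | RTQ | 5, 8 |
| X = Q | R[QQ] | 8, 9 |
| X = Q | RRQ | 9, 9 |
| X = Q | T[QQ], with QQ a ridge of T | 6, 10 |
| X = Q | T[QQ], with QQ a rim of T | 8, 10 |
| X = Q | [TT]$_\mathrm{f}$Q | 10, 10, with the marks on different T atoms |

**Uniqueness.** The list is closed under crossing faces, with X unchanged. For given X, a labelled tetrahedron determines its labelled neighbour across each face.

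Map one tetrahedron, preserving labels, into $\mathcal E_1$ if X = T and into $\mathcal E_2$ if X = Q. The map continues uniquely across faces. The labels fix the lengths of rings, so continuation once around a bond reproduces the map. Since shells are spheres, it extends to an isomorphism around each atom. By the usual monodromy argument it extends over any simply connected region.

If the region is all of $K$, we obtain a covering of a simply connected space, hence an isomorphism. Each step used only atoms within a fixed number of bonds, which gives the local statement. ∎

### C. Twin planes and fivefold axes

Now suppose all Z16 atoms have type L, so there are no R atoms. Each Z16 atom is then the centre of a truncated tetrahedron of Z12 atoms. Reversing the recutting of Sec. II B gives a tiling by small and large cells. We give these cells their ideal shapes with unit edge. This auxiliary metric need not agree with the actual atomic positions.

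Call a face a *wall* if its two cells are mirror images in it. Across any other face the cells meet as in $\mathcal H$.

Write the ring of an edge of the tiling as a word in A (Z16) and B (Z12). Every edge of a large cell lies in a hexagon, so each A has an adjacent A. An A between two A's contributes a ridge, any other A contributes a rim, and each pair BB contributes a small cell. Table II lists all possibilities.

**Table II.** Edges of the tiling.

| Ring | Dihedral angles | Sum | Walls |
|---|---|---|---|
| AAABB | $\pi-\theta,\ \theta,\ \pi-\theta,\ \theta$ | $2\pi$ | none |
| AAAAB | $\pi-\theta,\ \theta,\ \theta,\ \pi-\theta$ | $2\pi$ | two, coplanar |
| AABBB | $\pi-\theta,\ \pi-\theta,\ \theta,\ \theta$ | $2\pi$ | two, coplanar |
| AAAAA | five times $\theta$ | $5\theta$ | five |
| BBBBB | five times $\theta$ | $5\theta$ | five |

Edges in the last two rows form the *axes*. Lemma 2 gives the picture at each vertex.

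- At a chair or boat there is no axis. The directions form a round sphere, on which walls trace disjoint great circles. So at most one wall plane passes through.
- At a P atom there are two opposite axis edges and five AABBB edges. Five wedges $W_2$ meet there.
- At an O atom twenty cones $W_3$ meet.

Cut the tiling along all walls and call the pieces *grains*. Near each of its points, a grain looks like $\mathcal H$, a half-space of $\mathcal H$, $W_2$ or $W_3$. In particular, it is flat and locally convex.

**Lemma 4.** *There is an absolute constant $C_0$ with the following property. Let $s\ge1$, and suppose there are no defects and no T or Q atoms within auxiliary distance $C_0s$ of a point $x$. Then one of the following holds:*

- *some $\mathcal S_n$ covers $K$;*
- *a ball of radius $s$ in a Laves polytype, $\mathcal D$ or $\mathcal I$ maps to $K$ by a local isomorphism that takes its centre to $x$.*

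*If no axis comes within $2s$ of $x$, a Laves polytype can be used. If the hypothesis holds throughout $K$, then a Laves polytype, $\mathcal D$, $\mathcal I$ or some $\mathcal S_n$ covers $K$.*

*Proof.* **Far from axes.** Suppose no axis comes within $2s$ of $x$. Straight segments from $x$ define a local isometry from a Euclidean ball of radius $2s$. The walls pull back to disjoint plane sections of this ball.

Two walls bounding the same region lie in planes of $\mathcal H$, so they are parallel or inclined at the angle $\theta$. Two inclined planes that both come within $s$ of the centre meet within $s/\sin(\theta/2)=\sqrt3\,s<2s$. Hence all walls meeting the ball of radius $s$ are parallel. That ball is a piece of a Laves polytype.

**A grain at an axis.** Let $y$ be a point of an axis. Choose one of the sectors $W_2$ or $W_3$ at $y$ and place it in $\mathcal H$. For $u>0$, let $\Omega\subset\mathcal H$ consist of the endpoints of those straight segments from $y$, of length at most $2u$, that can be traced in this grain.

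The set $\Omega$ is closed and star-shaped. Since the grain is locally convex, a traceable segment stays traceable when its endpoint moves slightly within the grain. So $\Omega$ is locally a copy of the grain, cut off by a sphere, and is locally convex. A closed, connected, locally convex subset of Euclidean space is convex [19]. Thus $\Omega$ is convex, and it has at most one flat face with each outward normal.

Choose signs so that the faces through $y$ have normals among $n_1,\dots,n_4$. We claim that the same holds for every face $F$ containing a point $z$ with $|z-y|\le3u/2$.

Take a face through $y$ that is not parallel to $F$. The two planes contain a common point $q$ with $|q-y|\le3u/(2\sin\theta)<2u$. The segments $yq$ and $qz$ lie in supporting planes of $\Omega$. The boundary of $\Omega$ therefore contains an arc from $y$ to $z$ within the triangle $yqz$. At every point of this arc, the faces that meet have normals all among the $n_i$ or all among the $-n_i$. The sign cannot change along the arc, which proves the claim.

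Suppose now that $\Omega$ misses a point of the sector within distance $u$ of $y$. It then has a further face within distance $u$, with a new normal $n_k$. Put $\kappa=\sqrt{3/2}$, the ratio of edge to height in a regular tetrahedron.

(a) If the sector is $W_2$, the new plane cuts the axis within $\kappa u$ of $y$. The edge of $\Omega$ must end within this distance, at an O atom.

(b) If the sector is $W_3$, then $\Omega$ is a tetrahedron $W_4$ with edge $2n+1\le\kappa u$. The grain across any of its faces has a $W_3$ corner and an axis along the opposite edge of that face. By the same argument it is the mirror tetrahedron. Five grains close up around each edge, so continuing through the 600-cell gives a covering $\mathcal S_n\to K$. This uses only points within a fixed multiple of $u$.

**Assembly.** Let $y$ be an axis point within $2s$ of $x$. If there is no O atom within $4s$ of $y$, apply (a) with $u=3s$. All five wedges are then complete to radius $3s$, and they form a ball of $\mathcal D$.

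Otherwise there is an O atom within $6s$ of $x$. Apply (b) there with $u=7s$. Either $\mathcal S_n$ covers $K$, or all twenty cones are complete to radius $7s$ and form a ball of $\mathcal I$. In both cases the ball obtained contains a ball of radius $s$ about a preimage of $x$.

If the hypothesis holds everywhere, the radii can be taken arbitrarily large. With no axis we obtain a Laves polytype. With an axis but no O atom we obtain $\mathcal D$. With an O atom we obtain $\mathcal I$ or $\mathcal S_n$. A local isomorphism defined on a whole structure is a covering. ∎

### D. Defect-free structures

**Theorem 1.** *The simply connected structures in which every atom is Z12 or Z16 are exactly the Laves polytypes, the twins $\mathcal D$ and $\mathcal I$, the spherical structures $\mathcal S_n$ ($n\ge0$), and $\mathcal E_1$, $\mathcal E_2$.*

*In particular, every triply periodic structure of Z12 and Z16 atoms in ordinary space is a Laves polytype, and exactly one third of its atoms are Z16.*

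*Proof.* Lemmas 3 and 4 show that the list is complete.

The structures $\mathcal E_1$ and $\mathcal E_2$ were checked in Sec. II B. In the others, the centres of large cells are Z16 by construction. Every edge of the tiling has one of the five-atom rings of Table II, and every bond from a vertex to a cell centre is minor. So each vertex has a shell with all degrees five, which is an icosahedron.

A periodic structure is infinite and has $O(m^3)$ atoms within $m$ bonds of a given one. This excludes $\mathcal S_n$, $\mathcal E_1$ and $\mathcal E_2$. Three independent translations cannot preserve the single axis of $\mathcal D$ or the single O atom of $\mathcal I$. Finally, counting Z12–Z16 bonds in a polytype gives $12n_{16}=6n_{12}$, where $n_{12}$ and $n_{16}$ are the fractions of the two kinds of atom. ∎

The ratio 2:1 does not follow from local counting alone. Per Bergman cluster, the Z16 fraction is $20/39$ in $\mathcal E_1$ and $7/12$ in $\mathcal E_2$.

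### E. Structures with defects

Consider now any triangulation of $\mathbb R^3$ by straight tetrahedra. Assume only that atoms are at least one unit apart and that bonds have length at most $\lambda$. Below, $C$ and $c$ denote positive constants that depend only on $\lambda$ and may change from line to line.

A ball of radius $\ell$ contains at most $(2\ell+1)^3$ atoms. A segment of length $\ell$ meets at most $C(\ell+1)$ tetrahedra, since their vertices lie within $\lambda$ of it. So distance counted in bonds is comparable to real distance. The number of atoms within $r\ge1$ bonds of any atom lies between $cr^3$ and $Cr^3$.

Let $N_r(x)$ be the union of the tetrahedra that have a vertex within $r$ bonds of $x$. We call $x$ an *$r$-Laves atom* if $N_r(x)$ is isomorphic, centre to centre, to the corresponding neighbourhood in a Laves polytype.

**Theorem 2.** *Let $r\ge1$. If there is no defect within $Cr$ bonds of $x$, then $N_r(x)$ is isomorphic to the corresponding neighbourhood in a Laves polytype, $\mathcal D$ or $\mathcal I$. If there is also no P or O atom within $Cr$ bonds, then $x$ is an $r$-Laves atom.*

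*Proof.* First we show that every T or Q atom lies within a bounded distance of a defect. Suppose the real ball of radius $\lambda(m+1)$ about such an atom is far enough from defects for Lemma 3 to apply. It then maps to $\mathcal E_1$ or $\mathcal E_2$, and every path of $m$ bonds from the image of the atom lifts to this ball. The number of endpoints of such paths is therefore at most $(2\lambda m+1)^3$. For large $m$ this contradicts exponential growth.

We may thus apply Lemma 4 with $s$ a large multiple of $r$. Auxiliary distance is comparable to distance in bonds, and $\mathcal S_n$ cannot cover the infinite structure $K$. We obtain a local isomorphism $\varphi$ from a ball of radius $s$ about a point $x'$ of a model, with $\varphi(x')=x$.

It remains to show that $\varphi$ is injective on $N_r(x')$. A real straight segment from $x$ of length at most $cs$ meets few enough tetrahedra to lift to the model ball. The endpoints of the lifts define a continuous map $\psi$ on the real ball of radius $cs$, with $\varphi\psi=\mathrm{id}$.

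If $s/r$ is large enough, this real ball contains $\varphi(N_r(x'))$. On the connected set $N_r(x')$, the identity and $\psi\varphi$ are then two lifts of $\varphi$ that agree at $x'$. They coincide, so $\varphi$ is injective there.

The last assertion follows from the axis-free case of Lemma 4, since axes pass only through P and O atoms. ∎

**Theorem 3.** *Let a configuration in a periodic box of any size have defect fraction $\delta=1-n_{12}-n_{16}$. For every $r\ge1$, the fraction $f_r$ of atoms that are not $r$-Laves satisfies*

$$f_r\le C\,r^2\delta^{2/3}.\tag{1}$$

*Moreover, $|n_{16}-1/3|\le C\delta^{2/3}$.*

*Proof.* The case $\delta=0$ is Theorem 1, and (1) is trivial for $\delta r^3>1$. So assume $0<\delta r^3\le1$, and measure distances in bonds. The fraction of atoms within distance $\rho$ of a defect is at most $\min(1,C\delta\rho^3)$.

Let $\rho_0$ be a sufficiently large multiple of $r$. Atoms closer than $\rho_0$ to a defect contribute at most $C\delta r^3\le Cr^2\delta^{2/3}$.

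For $\rho=2^k\rho_0$, let $B_\rho$ be the set of non-$r$-Laves atoms whose distance from the nearest defect lies in $[\rho,2\rho)$. By Theorem 2, each such atom is within $Cr$ of an axis.

Choose $s=c\rho$ so that Theorem 2 also applies with radius $2s$ around each $x\in B_\rho$. That neighbourhood is a piece of a model whose axes consist of at most twelve half-lines. Hence at most $Csr^2$ atoms of $B_\rho$ lie within distance $s$ of $x$.

Now count, per box, the pairs $(x,z)$ with $x\in B_\rho$ and $z$ within $s/2$ of $x$. Each $x$ belongs to at least $cs^3$ pairs. Each $z$ belongs to at most $Csr^2$ pairs and lies within $3\rho$ of a defect. The fraction of atoms in $B_\rho$ is therefore at most

$$C\,\frac{r^2}{\rho^2}\,\min(1,\delta\rho^3).$$

These terms increase geometrically up to $\rho\approx\delta^{-1/3}$ and decrease geometrically afterwards. Their sum is at most $Cr^2\delta^{2/3}$, which proves (1).

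A 1-Laves atom has the same numbers of Z12 and Z16 neighbours as in a polytype. Counting Z12–Z16 bonds gives $|12n_{16}-6n_{12}|\le Cf_1$. Together with $n_{12}+n_{16}=1-\delta$, this gives the last assertion. ∎

Thus, for small $\delta$, most atoms lie in Laves grains of radius at least $c\delta^{-1/3}$. This scale is optimal. Inserting one extra atom into a tetrahedron of C15 in each cube of side $\ell$ gives $\delta\sim\ell^{-3}$, and every atom is then within $O(\ell)$ of a defect. We do not claim that the exponent $2/3$ in (1) is optimal.

## IV. DISCUSSION

### A. Cluster abundances as evidence of crystallization

In Refs. [2,5,7] the link between the two clusters and Laves order was observed in particular simulations. Theorems 2 and 3 show that it holds in every configuration with bounded interatomic distances once the clusters fill large regions. No potential or cooling schedule can produce an amorphous phase made only of Z12 and Z16 atoms. The remaining freedom is the stacking sequence, or a single fivefold twin.

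The hypothesis that defects are rare, at least locally, cannot be dropped. The Bergman phase $\mathrm{Mg_{32}(Al,Zn)_{49}}$ has 98 Z12 and 40 Z16 atoms among 162 [16], so $\delta=4/27$. Each of its Z16 atoms is adjacent to a P atom, and consequently none of its atoms is 3-Laves. Even 85% of the two clusters does not by itself imply extended Laves grains. In a mostly amorphous sample, one must therefore look at whether the clusters occupy a common region.

Lemmas 1 and 2 give a direct test that needs only the first shell. When that shell has no defect, a Z16 atom has 4, 10 or 12 Z16 neighbours, and a Z12 atom has 0, 5, 6 or 10. The values 4 and 6 identify the Laves environments used in Ref. [8]. The other values identify twin axes and the local patterns of $\mathcal E_1$ and $\mathcal E_2$.

Our results have two limitations. We have not evaluated the constants in Theorems 2 and 3, and those supplied by the proofs are too large to give a numerical bound for a box of 5000 atoms. The results are also purely structural. They do not predict the cooling rate at which nucleation starts.

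### B. The structure of the $\mathrm{Cu_2Zr}$ compound

Theorem 1 accounts for the polymorphs found in Refs. [2,5,6]. Any periodic crystal made of the two clusters must be C15, C14, C36 or another stacking of the same layers, however large its unit cell. Which stacking is stable remains a question of energetics.

The theorem ignores chemical species. The isomorphism between $\mathrm{Cu_2Zr}$ and $\mathrm{Cu_5Zr}$ noted in Ref. [2] is thus an instance of a general rule: every compound with only Z12 and Z16 sites is a chemical decoration of a Laves polytype.

It also constrains complete crystallization of $\mathrm{Cu_{64.5}Zr_{35.5}}$. Exactly one third of the sites in a defect-free periodic structure are Z16. At least $35.5\%-100\%/3\approx2.17\%$ of all atoms would then have to be Zr atoms on icosahedral sites. Otherwise some atoms must retain another coordination.

## V. CONCLUSIONS

We have classified all simply connected structures built from icosahedra and Frank–Kasper Z16 polyhedra. In ordinary space they are the Laves polytypes and two fivefold twins, and only the polytypes can be periodic. The classification persists in the presence of defects: a defect fraction $\delta$ forces Laves grains of radius at least of order $\delta^{-1/3}$ around most atoms.

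The association between these clusters and Laves order, seen in simulations of slowly cooled Cu–Zr glass, is therefore a geometrical necessity once the clusters fill a sufficiently large region.
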